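\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{\textbf{A Short Proof of the Strong Approximations to Time Dependent
Empirical Processes Based on Fractional Brownian Motions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the strong approximations and
couplings of Kevei and Mason for the empirical process of i.i.d.~fractional
Brownian motions. One construction yields all four of their results, with
better rates. It relies only on Kolmogorov's continuity theorem, Rosenthal's
inequality and maximal coupling.
\end{abstract}

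\section{Introduction}

This paper gives a short proof of the theorems of Kevei and Mason \cite{KM} on
the approximation, by sums of independent Gaussian processes, of the time
dependent empirical process of independent fractional Brownian motions.
\smallskip

Central limit theorems for time dependent empirical processes are due to
Kuelbs, Kurtz and Zinn \cite{KKZ}. The associated quantile processes were
studied by Swanson \cite{Swanson} and by Kuelbs and Zinn \cite{KZ}, and later,
through strong approximation, by Kevei and Mason \cite{KM2}.
\smallskip

The model for a strong approximation is the theorem of Koml\'os, Major and
Tusn\'ady \cite{KMT}. It says that for real observations the unnormalized
empirical process stays within $O((\log n)^2)$ of a sum of $n$ independent
Brownian bridges. For fractional Brownian motions with Hurst index $H$, Kevei
and Mason obtained the error $O(n^{1/2-\tau})$ for every $\tau<H/(26H+20)$, on
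time intervals bounded away from zero. With a weight $t^\kappa$ they could
include the origin, at the price of an exponent that vanishes as
$\kappa\downarrow0$. Their bounds fail with probability at most $n^{-\lambda}$,
where $\lambda$ is arbitrarily large.
\smallskip

Their proof, the only one that we know of, follows the method of Berthet and
Mason \cite{BM}. It starts from Zaitsev's coupling inequality \cite{Zaitsev}.
It then uses the inequalities of Talagrand, Borell and Landau--Shepp, entropy
bounds for empirical and Gaussian processes, and the central limit theorem of
\cite{KKZ}. The paths are truncated according to their modulus of continuity,
and a further Gaussian construction removes the truncation. Separate maximal
inequalities deal with small times and with partial sums.
\smallskip

The proof below needs none of these. We couple blocks of observations in mean
square only, and we add up the block errors \textit{before} taking any
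supremum. The main estimate is then one for a sum of independent real random
variables. We obtain every exponent $\tau<H/(14H+6)$, whatever the value of
$\kappa$. Section \ref{s2} states the results and describes what the proof owes
to earlier work. Section \ref{s3} contains the proofs, and the Appendix states
the three textbook facts that they use.

\section{Strong approximation and coupling for the time dependent empirical
process}\label{s2}

\subsection{The process and its Gaussian counterpart}

Fix $0<H<1$ and $1<T<\infty$. Let $B,B_1,B_2,\ldots$ be i.i.d.~sample
continuous fractional Brownian motions with Hurst index $H$. Thus $B$ is a mean
zero Gaussian process with $B(0)=0$ and $E(B(t)-B(s))^2=|t-s|^{2H}$. Put
$F(t,x)=P\{B(t)\le x\}$. For $t>0$ this equals $\Phi(x/t^H)$, where $\Phi$ is
the standard normal distribution function. For $0\le\gamma\le1$ let
$\cT(\gamma)=[\gamma,T]\times\mathbb{R}$. The time dependent empirical process
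is
\begin{equation*}
v_n(t,x)=\frac1{\sqrt n}\sum_{i=1}^n\big(1\{B_i(t)\le x\}-F(t,x)\big),
\qquad (t,x)\in\cT(0).
\end{equation*}
In \cite{KM} it is also written $\alpha_n(h_{t,x})$. Let $G$ be the mean zero
Gaussian process on $\cT(0)$ with
\begin{equation}
E\big(G(s,x)G(t,y)\big)=P\{B(s)\le x,\,B(t)\le y\}-F(s,x)F(t,y). \label{cov}
\end{equation}
As in \cite{KM}, a \textit{copy} of $G$ is required to be bounded and uniformly
continuous, for its $L_2$ semimetric, on each $\cT(\gamma)$ with $\gamma>0$.
Our construction supplies such copies; see Remark \ref{rem:reg}. Given copies
$G_1,G_2,\ldots$, we write
\begin{equation*}
R_m(t,x)=\sqrt m\,v_m(t,x)-\sum_{i=1}^mG_i(t,x).
\end{equation*}
For a function $f$ on a set $S$ let $\|f\|_S=\sup_S|f|$. For a random variable
$\zeta$ let $\|\zeta\|_p=(E|\zeta|^p)^{1/p}$.

\subsection{The main strong approximation and coupling results}

\begin{theorem}\label{th}
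Let $\kappa>0$ and $0<\tau<H/(14H+6)$. There is a probability space carrying
i.i.d.~copies $B_1,B_2,\ldots$ of $B$ and i.i.d.~copies $G_1,G_2,\ldots$ of $G$
with the following property. For every $\lambda>1$ there is a $c>0$ such that
for all $n\ge1$
\begin{equation}
P\Big\{\max_{1\le m\le n}\|t^\kappa R_m\|_{\cT(0)}>c\,n^{1/2-\tau}\Big\}
\le n^{-\lambda}. \label{main}
\end{equation}
In particular, the maximum in (\ref{main}) is $O(n^{1/2-\tau})$, a.s.
\end{theorem}

The results of \cite{KM} are expressed in terms of $\nu_0=2+2/H$, $H_0=1+H$ and
\begin{equation*}
\tau_1=\frac1{2+5\nu_0},\qquad
\tau_1'=\frac{\kappa}{5H_0+\kappa(2+5\nu_0)},\qquad
\tau_2=\frac{19H+25}{24H+20}.
\end{equation*}
(Our $\tau_1$ is their $\tau_1(0)$.) They all follow from Theorem \ref{th},
because
\begin{equation}
\tau_1'<\tau_1=\frac{H}{12H+10}<\frac{H}{14H+6}. \label{compare}
\end{equation}
We begin with the couplings.

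\begin{corollary}\label{cor1}
For $\kappa>0$ and $\lambda>1$ there is a $c>0$ such that for each $n\ge1$ one
can construct $B_1,\ldots,B_n$ and a copy $\widetilde G_n$ of $G$ with
\begin{equation}
P\big\{\|t^\kappa(v_n-\widetilde G_n)\|_{\cT(0)}>c\,n^{-\tau_1}\big\}
\le n^{-\lambda} \label{c1}
\end{equation}
and, for any $0<\gamma_n\le1$,
\begin{equation}
P\big\{\|v_n-\widetilde G_n\|_{\cT(\gamma_n)}>c\,\gamma_n^{-\kappa}n^{-\tau_1}
\big\}\le n^{-\lambda}. \label{c2}
\end{equation}
\end{corollary}

\begin{remark}
Proposition 2 of \cite{KM} is (\ref{c1}) with the larger rate
$n^{-\tau_1'}(\log n)^{\tau_2}$. For $\kappa=5H_0\tau_1$ the rate in (\ref{c2})
equals $(n^{-1/2}\gamma_n^{-5H_0/2})^{2/(2+5\nu_0)}$. This gives Proposition 1
of \cite{KM}, without its factor $(\log n)^{\tau_2}$ and without its condition
on $\gamma_n$.
\end{remark}

The two parts of the next corollary are Theorems 1 and 2 of \cite{KM}.

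\begin{corollary}\label{cor2}
Let $\lambda>1$. In each of the following cases there are a $c>0$ and
i.i.d.~sequences $(B_i)$ and $(G_i)$ on a common probability space for which the
stated bound holds for all $n\ge1$.

\noindent (i) If $0<\gamma\le1$, $1/(2\tau_1)<\alpha<1/\tau_1$ and
$\tau(\alpha)=(\alpha\tau_1-1/2)/(1+\alpha)$, then
\begin{equation*}
P\Big\{\max_{1\le m\le n}\|R_m\|_{\cT(\gamma)}
>c\,n^{1/2-\tau(\alpha)}(\log n)^{\tau_2}\Big\}\le n^{-\lambda}.
\end{equation*}
(ii) If $\kappa>0$, $1/(2\tau_1')<\alpha<1/\tau_1'$ and
$\tau'(\alpha)=(\alpha\tau_1'-1/2)/(1+\alpha)$, then
\begin{equation*}
P\Big\{\max_{1\le m\le n}\|t^\kappa R_m\|_{\cT(0)}
>c\,n^{1/2-\tau'(\alpha)}(\log n)^{\tau_2}\Big\}\le n^{-\lambda}.
\end{equation*}
The two maxima are, a.s., $O(n^{1/2-\tau(\alpha)}(\log n)^{\tau_2})$ and
$O(n^{1/2-\tau'(\alpha)}(\log n)^{\tau_2})$, respectively.
\end{corollary}

\begin{remark}
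For Brownian motion $\tau(\alpha)<1/66$, whereas Theorem \ref{th} permits any
$\tau<1/26$. We do not claim that this is optimal.
\end{remark}

\subsection{Comments on the proof of Theorem \ref{th}}

A change of variables turns the weighted summands into bounded processes on the
unit square, for which one oscillation bound holds up to the boundary (Lemma
\ref{lem:osc}). We cut the sample into blocks, the $k$th of length about $k^a$.
Within a block we restrict the empirical sum and the Gaussian sum to a grid and
add a little Gaussian noise to each. The resulting vectors are close in total
variation (Lemma \ref{lem:tv}), so we can make them equal with probability near
one. At each point of the square, on the grid or not, the error of the block
then has variance $O(k^{a-1})$ (Proposition \ref{prop:block}).

A single block coupling fails far too often to give (\ref{main}). At a fixed
point, however, the block errors are independent and centered. Rosenthal's
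inequality therefore converts the variance bound into a bound on all moments of
their sum. With all moments available, a union bound over any polynomial number
of points is affordable. This disposes of the supremum over $(t,x)$ and the
maximum over $m$ together.
\smallskip

The individual devices are known.
\begin{itemize}
\item The transform $F(t,B(t))$ is used in \cite{KKZ}. Controlling indicators
through the modulus of continuity of the path underlies both \cite{KKZ} and the
bracketing bound of \cite{KM}.
\item Coupling independent blocks goes back to Cs\"org\H{o} and R\'ev\'esz
\cite{CR}. Blocks of polynomial length are used by Philipp \cite{Philipp} and in
\cite{BM}. In \cite{BM} the supremum norms of the block errors are added, so
each block must be coupled uniformly and with very high probability.
\item Mies and Steland \cite{MS} add independent mean square block errors, as we
do. They work in Euclidean norm, starting from the Wasserstein bound of Eldan,
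Mikulincer and Zhai \cite{EMZ}. Dedecker, Merlev\`ede and Rio \cite{DMR} couple
blocks of an empirical process on a grid by Lindeberg's method, and estimate the
oscillations separately.
\item Lindeberg's method with Gaussian smoothing is the usual route to
Yurinskii's coupling; see Pollard \cite[Chapter 10]{Pollard}, and Cattaneo,
Masini and Underwood \cite{CMU1,CMU2} for extensions and applications to
empirical processes. Letting the Gaussian summands take part in the smoothing is
also a familiar idea; see Bolthausen \cite{Bolthausen} and Zhai \cite{Zhai}.
\end{itemize}
Our simplification comes from working at one point of the index set at a time
until the last step, and from using the weight itself as the time variable.

\subsection{Application to FLIL}

The functional laws of the iterated logarithm [FLIL] for $v_n$ on $\cT(\gamma)$
and for $t^\kappa v_n$ on $\cT(0)$ are deduced in \cite[Section 2.4]{KM} from
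their Gaussian counterparts. That deduction requires an almost sure error of
order $o(\sqrt{n\log\log n})$, so it applies unchanged on the probability space
of Theorem \ref{th}.

\section{Proofs of Theorem \ref{th} and Corollaries \ref{cor1} and
\ref{cor2}}\label{s3}

Fix $\kappa$ and $\tau$ as in Theorem \ref{th}. Since $\tau<1/(2(7+3/H))$, we
can choose $0<h<H$ and $a$ such that
\begin{equation}
a>6+\frac3h\qquad\text{and}\qquad \beta:=\frac{a}{2(a+1)}<\frac12-\tau.
\label{param}
\end{equation}
The letter $C$ denotes finite constants. They may depend on these fixed
parameters and on the order $p$ of a moment, but never on $n$, $m$, $k$,
$\delta$ or a point of the index set. The Euclidean norm is written $|\cdot|$.

\subsection{A useful change of variables}

Let $Q=[0,1]^2$. For $0<r\le1$ put
\begin{equation*}
U(r)=\Phi\big(B(t)/t^H\big),\quad\text{where }t=Tr^{1/\kappa},
\end{equation*}
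and let $U(0)=0$. For $r>0$ the variable $U(r)$ is uniform on $(0,1)$. Hence
\begin{equation*}
Y(z)=r\big(1\{U(r)\le u\}-u\big),\qquad z=(r,u)\in Q,
\end{equation*}
has mean zero, and $|Y|\le1$. Define $U_i$ and $Y_i$ from $B_i$ in the same way.
Then
\begin{equation}
(t/T)^\kappa\sqrt m\,v_m(t,x)=\sum_{i=1}^mY_i\big((t/T)^\kappa,F(t,x)\big).
\label{change}
\end{equation}
We give $Q$ the metric
\begin{equation*}
\varrho(z,z')=\max\{|r-r'|^h,\,|u-u'|\}.
\end{equation*}
For $0<\delta\le1$ let
$Q_\delta=Q\cap(\delta^{1/h}\mathbb{Z}\times\delta\mathbb{Z})$. Every point of
$Q$ lies within $\varrho$-distance $\delta$ of this grid, and
\begin{equation}
\#Q_\delta\le4\delta^{-1-1/h}. \label{net}
\end{equation}

\subsection{An oscillation bound}

\begin{lemma}\label{lem:osc}
For $z\in Q$ and $0<\delta\le1$ there is a measurable function $W=W(z,\delta)$
of $B$ such that $0\le W\le3$, $EW\le C\delta$ and
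\begin{equation*}
|Y(z)-Y(z')|\le W\quad\text{for all }z'\in Q\text{ with }
\varrho(z,z')\le\delta.
\end{equation*}
\end{lemma}

\noindent\textit{Proof} For $0<s<t$ the triangle inequality gives
\begin{equation*}
\Big\|\frac{B(t)}{t^H}-\frac{B(s)}{s^H}\Big\|_2
\le(1-s/t)^H+1-(s/t)^H\le2(1-s/t)^H.
\end{equation*}
The variable on the left is Gaussian, $\Phi$ is Lipschitz, and
$1-y^{1/\kappa}\le C(1-y)$ on $[0,1]$. So for $0<r'<r\le1$ and every $p\ge1$,
\begin{equation*}
\|rU(r)-r'U(r')\|_p\le Cr(1-r'/r)^H+(r-r')\le C(r-r')^H.
\end{equation*}
The same bound is trivial for $r'=0$. Put $\theta=(h+H)/2$. By Kolmogorov's
theorem, applied to the continuous process $rU(r)$, there is a measurable
function $L$ of $B$, with all moments finite, such that for all $r,r'\in[0,1]$
\begin{equation}
r|U(r)-U(r')|\le|rU(r)-r'U(r')|+|r-r'|\le L|r-r'|^\theta. \label{hold}
\end{equation}

Now fix $z=(r,u)$ and set
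\begin{equation*}
A=\{L>\delta^{1-\theta/h}\}\cup\{r|U(r)-u|\le2\delta\},\qquad W=r1_A+2\delta.
\end{equation*}
Since $\theta>h$, the first event has probability at most $C\delta$, by Markov's
inequality with a high moment. If $r>0$, the second has probability at most
$4\delta/r$. Thus $EW\le C\delta$.

Let $\varrho(z,z')\le\delta$. Outside $A$ we have $r|U(r)-U(r')|\le\delta$ by
(\ref{hold}), and $r|u-u'|\le\delta$, while $r|U(r)-u|>2\delta$. So outside $A$
the numbers $U(r)-u$ and $U(r')-u'$ have the same sign. Therefore
\begin{equation*}
|Y(z)-Y(z')|\le r\big|1\{U(r)\le u\}-1\{U(r')\le u'\}\big|+|u-u'|+|r-r'|\le W,
\end{equation*}
as claimed. \hfill$\square$\medskip

Let $\Gamma$ be a mean zero Gaussian process on $Q$ with the covariance of $Y$.
Lemma \ref{lem:osc} gives
\begin{equation}
E\big(\Gamma(z)-\Gamma(z')\big)^2=E\big(Y(z)-Y(z')\big)^2\le C\varrho(z,z').
\label{L2}
\end{equation}
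Note that $|z-z'|/2\le\varrho(z,z')\le|z-z'|^h$. By Kolmogorov's theorem again,
we may take $\Gamma$ to be a random element of the space $\mathcal{C}(Q)$ of
continuous functions, with
\begin{equation}
|\Gamma(z)-\Gamma(z')|\le M\varrho(z,z')^{h/3},\qquad z,z'\in Q, \label{GH}
\end{equation}
where $M$ is a measurable function of $\Gamma$ with all moments finite.

Below, $\Gamma_1,\Gamma_2,\ldots$ are i.i.d.~copies of $\Gamma$ and
\begin{equation*}
\Delta_m=\sum_{i=1}^mY_i-\sum_{i=1}^m\Gamma_i.
\end{equation*}
Rosenthal's inequality applies to each of these two sums. Hence, \textit{however
the two sequences are coupled},
\begin{equation}
\|\Delta_m(z)\|_p\le C\sqrt m,\qquad z\in Q,\ p\ge2. \label{crude}
\end{equation}

\subsection{A total variation bound}

For random vectors $V$ and $V'$ let
$\TV(V,V')=\sup_S|P\{V\in S\}-P\{V'\in S\}|$, where $S$ runs over the Borel
sets.

\begin{lemma}\label{lem:tv}
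Let $X_1,\ldots,X_m$ be i.i.d.~mean zero random vectors in $[-1,1]^d$ with
covariance matrix $\Sigma$. Let $Z_1,\ldots,Z_m$ be i.i.d.~mean zero Gaussian
vectors with the same covariance, and let $N$ be a standard normal vector in
$\mathbb{R}^d$ independent of all these. Then for $s\ge1$, with an absolute
constant $C$,
\begin{equation*}
\TV\Big(\sum_{i=1}^mX_i+sN,\ \sum_{i=1}^mZ_i+sN\Big)
\le\frac{Cd^{3/2}\log(2m)}{s}.
\end{equation*}
\end{lemma}

\noindent\textit{Proof} We may take all the vectors to be independent. Replace
$X_{j+1}$ by $Z_{j+1}$ for $j=0,\ldots,m-1$ in turn. The two sums compared at
step $j$ share the term $X_{j+2}+\cdots+X_m$. They also share the Gaussian term
$Z_1+\cdots+Z_j+sN$, whose covariance is $A_j=j\Sigma+s^2I_d$. Dropping the
first common term cannot decrease $\TV$, and multiplying by $A_j^{-1/2}$ does
not change it. So step $j$ costs at most $\TV(N+X',N+Z')$, where
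\begin{equation*}
X'=A_j^{-1/2}X_{j+1},\qquad Z'=A_j^{-1/2}Z_{j+1}.
\end{equation*}

For a Borel set $S$ let $g(y)=P\{N+y\in S\}=\int_S\varphi_d(w-y)\,dw$, where
$\varphi_d$ is the density of $N$. By rotation invariance, the third derivative
of $g$ along any unit vector is bounded by $\int_{\mathbb{R}}|\varphi_1'''|$.
Expand $g$ to second order at $0$. As $X'$ and $Z'$ have the same mean and
covariance,
\begin{equation*}
|Eg(X')-Eg(Z')|\le C\big(E|X'|^3+E|Z'|^3\big)\le CE|X'|^3.
\end{equation*}
The last step uses the Gaussian bound
$E|Z'|^4\le3(E|Z'|^2)^2=3(E|X'|^2)^2$ and Jensen's inequality.

Finally, $|X'|\le\sqrt d/s\le\sqrt d$, and
$E|X'|^2=\operatorname{tr}(A_j^{-1}\Sigma)\le d/j$ when $j\ge1$. Hence
\begin{equation*}
E|X'|^3\le\frac{d^{3/2}}{s\max\{j,1\}}.
\end{equation*}
Summing over $j$ completes the proof. \hfill$\square$

\subsection{Coupling one block}

Set $m_k=\lceil k^a\rceil$ for $k\ge1$.

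\begin{proposition}\label{prop:block}
For each $k\ge1$ the samples $(B_i)_{i\le m_k}$ and $(\Gamma_i)_{i\le m_k}$ can
be coupled so that
\begin{equation*}
E\Delta_{m_k}(z)^2\le Cm_k/k\qquad\text{for every }z\in Q.
\end{equation*}
\end{proposition}

\noindent\textit{Proof} Write $m=m_k$, $J=Q_{1/k}$ and $s=\sqrt{m/k}\ge1$. Let
$N$ and $N'$ be standard normal vectors in $\mathbb{R}^J$, independent of
$(B_i)$ and of $(\Gamma_i)$, respectively. Put
\begin{equation*}
V=\Big(\sum_{i=1}^mY_i(z)\Big)_{z\in J}+sN,\qquad
V'=\Big(\sum_{i=1}^m\Gamma_i(z)\Big)_{z\in J}+sN'.
\end{equation*}
By Lemma \ref{lem:tv} and (\ref{net}),
\begin{equation*}
\TV(V,V')\le Ck^{(4+3/h-a)/2}\log(2k)\le Ck^{-q}
\end{equation*}
for some fixed $q>1$, because $a>6+3/h$. By maximal coupling we can place
$((B_i)_{i\le m},N)$ and $((\Gamma_i)_{i\le m},N')$ on one probability space so
that $P\{V\ne V'\}\le Ck^{-q}$.

Let $z\in J$. On the event $\{V=V'\}$ we have $\Delta_m(z)=s(N'_z-N_z)$. On its
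complement we use H\"older's inequality and (\ref{crude}). This gives
\begin{equation*}
E\Delta_m(z)^2\le4s^2+\|\Delta_m(z)\|_{2q/(q-1)}^2\,P\{V\ne V'\}^{1/q}
\le Cm/k.
\end{equation*}
For an arbitrary $z'\in Q$ choose $z\in J$ with $\varrho(z,z')\le1/k$. Each of
the two sums in $\Delta_m$ has i.i.d.~centered terms, so (\ref{L2}) gives
\begin{equation*}
\|\Delta_m(z')-\Delta_m(z)\|_2\le2\sqrt m\,\|Y(z')-Y(z)\|_2\le C\sqrt{m/k}.
\end{equation*}
Thus the bound holds at $z'$ as well. \hfill$\square$

\subsection{Proof of Theorem \ref{th}}

Cut the positive integers into consecutive blocks of lengths $m_1,m_2,\ldots$.
On the $k$th block use the coupling of Proposition \ref{prop:block},
independently for different $k$. This defines an i.i.d.~sequence $(B_i)$ and an
i.i.d.~sequence $(\Gamma_i)$ on one probability space. Put $G_i(0,x)=0$ and
\begin{equation*}
G_i(t,x)=(T/t)^\kappa\,\Gamma_i\big((t/T)^\kappa,F(t,x)\big),\qquad 0<t\le T.
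\end{equation*}
By (\ref{change}), these are i.i.d.~Gaussian processes with covariance
(\ref{cov}), and
\begin{equation}
\|t^\kappa R_m\|_{\cT(0)}=T^\kappa\|\Delta_m\|_Q,\quad\text{a.s.} \label{back}
\end{equation}
(Both $Y_i$ and $\Gamma_i$ vanish, a.s., on the edges $r=0$, $u=0$ and $u=1$.)
Fix $n\ge1$ and $p\ge2$. We bound the right side of (\ref{back}) in two steps.
\smallskip

\noindent\textbf{Step 1} \textit{A fixed point of $Q$.} Let $n$ belong to the
$K$th block. Then $m_1+\cdots+m_{K-1}<n$, so $K\le Cn^{1/(a+1)}$ and
$K^a\le Cn^{2\beta}$.

For $m\le n$ and $z\in Q$, group the terms of $\Delta_m(z)$ by blocks. This
gives at most $K$ independent mean zero random variables, of which only the last
can come from an incomplete block. By (\ref{crude}), each has $L_p$ norm at most
$CK^{a/2}$. By Proposition \ref{prop:block}, and (\ref{crude}) for the last one,
their variances add up to at most
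\begin{equation*}
C\sum_{k=1}^Kk^{a-1}+CK^a\le CK^a.
\end{equation*}
Rosenthal's inequality now yields
\begin{equation}
E|\Delta_m(z)|^p\le C\big(K^{ap/2}+K\cdot K^{ap/2}\big)\le Cn^{1+p\beta}.
\label{point}
\end{equation}

\noindent\textbf{Step 2} \textit{The supremum.} Let $\delta=n^{-3/h}\le1/n$. For
$z\in Q_\delta$ let $W_i(z,\delta)$ be the variable of Lemma \ref{lem:osc}
formed from $B_i$. Let $M_i$ be the variable in (\ref{GH}) formed from
$\Gamma_i$. Whenever $m\le n$ and $\varrho(z,z')\le\delta$,
\begin{equation*}
|\Delta_m(z')-\Delta_m(z)|\le\sum_{i=1}^nW_i(z,\delta)+\frac1n\sum_{i=1}^nM_i
=:D(z).
\end{equation*}
The $W_i(z,\delta)$ are independent, lie in $[0,3]$ and have means at most
$C/n$. By Rosenthal's inequality, applied after centering, their sum has $L_p$
norm at most $C$. The average of the $M_i$ has $L_p$ norm at most $\|M\|_p$.
Thus $\|D(z)\|_p\le C$, and by (\ref{point}) and (\ref{net}),
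\begin{equation*}
E\max_{m\le n}\|\Delta_m\|_Q^p
\le2^p\sum_{m=1}^n\sum_{z\in Q_\delta}\big(E|\Delta_m(z)|^p+ED(z)^p\big)
\le Cn^{b+p\beta}.
\end{equation*}
Here $b=2+3(1+1/h)/h$ does not depend on $p$. By (\ref{back}) and Markov's
inequality, the probability in (\ref{main}) is at most
\begin{equation*}
Cc^{-p}\,n^{b-p(1/2-\tau-\beta)}.
\end{equation*}
In view of (\ref{param}) we can choose $p$ so that the exponent of $n$ is at
most $-\lambda$, and then $c$ so that $Cc^{-p}\le1$. This proves (\ref{main}).
The almost sure statement follows from the Borel--Cantelli lemma.
\hfill$\square$

\begin{remark}\label{rem:reg}
We verify two routine points.

First, $\|\Delta_m\|_Q$ is measurable, since it equals the supremum over the
rational points of $Q$. Indeed, if $r>0$ and $u<1$, choose rational
$(r_j,u_j)\to(r,u)$ with $u_j\ge u+\max_{i\le m}|U_i(r_j)-U_i(r)|$. Then
$\Delta_m(r_j,u_j)\to\Delta_m(r,u)$. On the two remaining edges $\Delta_m$
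vanishes.

Second, the $G_i$ have the path properties required in \cite{KM}. Let $\zeta$ be
either $\Gamma$ on $Q$, or $\Gamma(r,u)/r$ on $[r_0,1]\times[0,1]$ with $r_0>0$.
Its paths are continuous on a compact set, and
$\sigma(z,z')=\|\zeta(z)-\zeta(z')\|_2$ is continuous by (\ref{L2}). Almost
surely $\zeta(z)=\zeta(z')$ on a countable dense subset of $\{\sigma=0\}$, and
hence on all of this set. By compactness, $\zeta$ is bounded and
$\sigma$-uniformly continuous. The same then holds for $t^\kappa G_i$ on
$\cT(0)$ and for $G_i$ on $\cT(\gamma)$, $\gamma>0$, each with its own $L_2$
semimetric.
\end{remark}

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

By (\ref{compare}) we may apply Theorem \ref{th} with $\tau=\tau_1$. For
$0<\gamma\le1$,
\begin{equation}
\|R_m\|_{\cT(\gamma)}\le\gamma^{-\kappa}\|t^\kappa R_m\|_{\cT(0)}.
\label{unweight}
\end{equation}
The process $\widetilde G_n=n^{-1/2}\sum_{i\le n}G_i$ is a copy of $G$, and
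$v_n-\widetilde G_n=R_n/\sqrt n$. So (\ref{main}) gives (\ref{c1}), and
(\ref{unweight}) then gives (\ref{c2}).

In Corollary \ref{cor2} the case $n=1$ is trivial, and for $n\ge2$ the factor
$(\log n)^{\tau_2}$ is bounded away from zero. Part (ii) follows from
(\ref{main}), since $\tau'(\alpha)<\tau_1'<\tau_1$. Part (i) follows from
(\ref{main}) and (\ref{unweight}) with $\kappa=1$, since $\tau(\alpha)<\tau_1$.
The Borel--Cantelli lemma gives the almost sure bounds. \hfill$\square$

\section{Appendix}

\subsection{A continuity criterion}

The following is contained in Theorem I.2.1 of Revuz and Yor \cite{RY}.
\smallskip

\noindent\textbf{Kolmogorov's theorem.} \textit{Let $\zeta$ be a real process on
$[0,1]^d$ and let $0<\eta\le1$. Suppose that for every $p\ge1$ there is a $C_p$
with $\|\zeta(z)-\zeta(z')\|_p\le C_p|z-z'|^\eta$ for all $z,z'$. Then $\zeta$
has a continuous modification. For any such modification and any
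$0<\theta<\eta$, the random variable
$\sup_{z\ne z'}|\zeta(z)-\zeta(z')|/|z-z'|^\theta$ has finite moments of all
orders.}

\subsection{A moment inequality}

The next bound is from Theorem 3 of Rosenthal \cite{Rosenthal}.
\smallskip

\noindent\textbf{Rosenthal's inequality.} \textit{For each $p\ge2$ there is a
$C_p$ such that for all independent mean zero real random variables
$\zeta_1,\ldots,\zeta_n$,
\begin{equation*}
E\Big|\sum_{i=1}^n\zeta_i\Big|^p\le
C_p\Big[\Big(\sum_{i=1}^nE\zeta_i^2\Big)^{p/2}+\sum_{i=1}^nE|\zeta_i|^p\Big].
\end{equation*}}

\subsection{A coupling fact}

\noindent\textbf{Maximal coupling.} \textit{Let $\zeta$ and $\zeta'$ be random
elements of Polish spaces, and let $V=f(\zeta)$ and $V'=f'(\zeta')$ for Borel
maps $f,f'$ into $\mathbb{R}^d$. Then $\zeta$ and $\zeta'$ can be coupled so
that $P\{V\ne V'\}=\TV(V,V')$.}
\smallskip

To see this, couple $V$ and $V'$ by putting the common part of their laws on the
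diagonal; see Lindvall \cite[Section I.5]{Lindvall}. Then draw $\zeta$ from its
regular conditional law given $V$, and $\zeta'$ from its regular conditional law
given $V'$.

\end{document}
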